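\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\pizero}{\boldsymbol{\pi}_0}
\newcommand{\pione}{\boldsymbol{\pi}_1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\TDR}{\mathrm{TDR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A first-moment proof of false discovery rate control\\ in the noisy stochastic block model}
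\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the finite-sample guarantees of Rebafka, Roquain and Villers for graph inference in the noisy stochastic block model: up to explicit remainders, the plug-in $q$-value procedure controls the false discovery rate (FDR) and attains the true discovery rate (TDR) of the oracle. The original proof establishes uniform exponential concentration of the false discovery proportion. Ours uses no concentration inequality. One linear identity, applied first to the fitted model and then to the data, reduces both guarantees to a first moment, which is bounded by a variance computation and the reflection principle. The resulting bounds imply the original ones with their numerical constants, and require fewer assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}

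\subsection{Context}

Suppose that a real score is recorded for each pair among $n$ individuals, and that one must decide which pairs truly interact. Rebafka, Roquain and Villers \cite{RRV19} model the unknown interactions by a stochastic block model \cite{HLL83}, and the scores by a noisy version of it. They fit this model, cluster the nodes, and report the pairs whose estimated $q$-value is at most $\alpha$. Their main result consists of two non-asymptotic inequalities for this procedure: an upper bound on the FDR (Theorem~5.4 there) and a lower bound on the TDR (Theorem~5.5 there). Our aim is to prove both in a simpler way. The work later appeared in revised form as \cite{RRV22}; our numbering and comparisons refer to \cite{RRV19}.

\subsection{False discovery rate in mixture models}

The FDR \cite{BH95} is the mean of a ratio, the false discovery proportion (FDP). In mixture models, procedures are often calibrated on the ratio of the means, called the marginal FDR. This leads to $q$-values \cite{Sto03} and to optimal rules that threshold the posterior null probabilities \cite{SC07,CSW19}. The analysis of a plug-in rule must therefore compare a random ratio with a deterministic one, for a rejection region that is itself learned from the data.

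A classical way to do so is to regard the FDP as a stochastic process \cite{GW04}. The proof in \cite{RRV19} is a quantitative form of this approach. It combines Hoeffding's inequality, its version for $U$-statistics, and the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality with Massart's constant \cite{Mas90}, and then works on an event where the random denominator is bounded below. A related analysis for clustering with abstention, also through concentration of empirical processes, is given in \cite{MRRS22}.

\subsection{Presentation of the paper}

Our starting point is that the random denominator never needs to be bounded. If $u_0,u_1\geq0$ and $r=u_0/(u_0+u_1)$, with $0/0=0$, then $(1-r)u_0=ru_1$. Hence, whenever $v_0+v_1>0$,
\begin{equation}\label{key}
(v_0+v_1)\Big(r-\frac{v_0}{v_0+v_1}\Big)=(1-r)(u_0-v_0)+r\,(v_1-u_1).
\end{equation}
The right-hand side is a convex combination of two additive errors, however small $u_0+u_1$ may be. This gives the following contributions:
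\begin{itemize}
\item We bound the FDR and the TDR by a self-contained first-moment argument (Theorem~\ref{main}). The sampling error enters only through the number $Q/\sqrt n+2KQ/\sqrt m$;
\item We deduce both theorems of \cite{RRV19} as stated there, with explicit values for the constants left unspecified (Theorem~\ref{source}). Half of the original regularity assumption is not needed;
\item We remove two moduli of continuity from the power bound. In the Gaussian case, our bounds also dispense with a logarithmic factor and an exceptional set of levels (Corollary~\ref{rate}).
\end{itemize}

The individual tools are not new. Identity \eqref{key} is a form of the usual device for self-normalized estimators, which underlies moment bounds such as \cite[Theorem~2.1]{APSS17}. Moment arguments are used to compare the FDR and the marginal FDR asymptotically in \cite{CSW19}. The use of a second sample is classical \cite{VC71}, and the random walk computation is that of Gnedenko and Korolyuk \cite{GK51}. From \cite{RRV19} we keep the restriction to the event of correct clustering, the conditioning on the latent variables, the perturbation bound \eqref{bias}, and the idea of locating the estimated threshold between two oracle thresholds. All of these steps are proved below.

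Section~\ref{sec:setting} describes the model and the procedure. The results are stated in Section~\ref{sec:theory} and discussed in Section~\ref{sec:discussion}. Section~\ref{sec:proofs} contains their proofs, and Section~\ref{sec:supp} contains four short lemmas.

\section{Setting}\label{sec:setting}

\subsection{Noisy stochastic block model}

Let $n\geq2$, $\cA=\{(i,j):1\leq i<j\leq n\}$ and $m=n(n-1)/2$. Given a parameter $\theta=(\pi,w,\nu_0,\nu)\in\Theta$, the distribution $\P_\theta$ is built in three steps:
\begin{itemize}
\item the labels $Z_1,\dots,Z_n\in\{1,\dots,Q\}$ are i.i.d.\ with law $\pi$;
\item given $Z$, the $A_{i,j}$, $(i,j)\in\cA$, are independent and Bernoulli with mean $w_{Z_i,Z_j}$;
\item given $(A,Z)$, the $X_{i,j}$ are independent, with Lebesgue density $g_{0,\nu_0}$ if $A_{i,j}=0$ and $g_{\nu_{Z_i,Z_j}}$ if $A_{i,j}=1$.
\end{itemize}
Only $X$ is observed. The arrays $w$ and $\nu$ are symmetric, $\pi_q>0$ and $0<w_{q,l}<1$. For a permutation $\sigma$ of the labels, $Z^\sigma=(\sigma(Z_i))_i$, and $\theta^\sigma$ has entries $\pi_{\sigma(q)}$, $w_{\sigma(q),\sigma(l)}$, $\nu_0$, $\nu_{\sigma(q),\sigma(l)}$. As is implicit in \cite{RRV19}, $\Theta$ is stable under relabeling.

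We call $(Z_i,Z_j,A_{i,j})$ the \emph{class} of the pair $(i,j)$. For $\delta\in\{0,1\}$, let $\cC_\delta$ be the set of the $Q^2$ classes $c=(q,l,\delta)$. Such a class has probability
\[
p_c(\theta)=\pi_q\pi_l\,w_{q,l}^{\delta}(1-w_{q,l})^{1-\delta},
\]
and $G_{c,\theta}$ denotes the law of $X_{i,j}$ given that $(i,j)$ has class $c$. The true parameter is $\theta_0$. We write $\P,\E,p_c,G_c$ for the objects attached to it, and $\boldsymbol{\pi}_\delta=\sum_{c\in\cC_\delta}p_c$.

\subsection{Criteria}

A procedure $\varphi\in\{0,1\}^{\cA}$ reports the edge $(i,j)$ when $\varphi_{i,j}=1$. With sums over $\cA$, and with $0/0=0$ throughout, its error rate and its power are
\[
\FDR(\varphi)=\E\left[\frac{\sum(1-A_{i,j})\varphi_{i,j}}{\sum\varphi_{i,j}}\right],
\qquad
\TDR(\varphi)=\frac{\E\left[\sum A_{i,j}\varphi_{i,j}\right]}{m\pione}.
\]

\subsection{The $q$-value procedure}

The $\ell$-value of the pair $(i,j)$ is $\ell_{i,j}(\theta)=\bell(X_{i,j},Z_i,Z_j,\theta)$, where
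\[
\bell(x,q,l,\theta)=\frac{(1-w_{q,l})g_{0,\nu_0}(x)}{(1-w_{q,l})g_{0,\nu_0}(x)+w_{q,l}g_{\nu_{q,l}}(x)}.
\]
By Bayes' formula, $\ell_{i,j}(\theta)=\P_\theta(A_{i,j}=0\mid X,Z)$. For $c=(q,l,\delta)$ and $t\in[0,1]$, put
\begin{gather*}
R_c(\theta,t)=\{x\in\R:\bell(x,q,l,\theta)\leq t\},\qquad
\q_c(t;\theta',\theta)=G_{c,\theta'}(R_c(\theta,t)),\\
F_{\delta,\theta'}(\theta,t)=\P_{\theta'}(A_{1,2}=\delta,\ \ell_{1,2}(\theta)\leq t)=\sum_{c\in\cC_\delta}p_c(\theta')\,\q_c(t;\theta',\theta).
\end{gather*}
The marginal FDR of the threshold $t$ under $\P_\theta$, and the threshold of level $y\in[0,1]$, are
\[
\Q_\theta(t)=\frac{F_{0,\theta}(\theta,t)}{F_{0,\theta}(\theta,t)+F_{1,\theta}(\theta,t)},
\qquad
T_\theta(y)=\sup\{t\in[0,1]:\Q_\theta(t)\leq y\}.
\]
Let $\wh\theta\in\Theta$ and $\wh Z\in\{1,\dots,Q\}^n$ be arbitrary estimators. The plug-in procedure of level $\alpha$ and the oracle procedure of level $y$ are
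\[
\wh\varphi_{i,j}=\ind{\Q_{\wh\theta}(\bell(X_{i,j},\wh Z_i,\wh Z_j,\wh\theta))\leq\alpha},
\qquad
(\varphi^*_y)_{i,j}=\ind{\Q_{\theta_0}(\ell_{i,j}(\theta_0))\leq y}.
\]
When $(\wh\theta,\wh Z)$ is the output of the variational EM algorithm, $\wh\varphi$ is the procedure $\varphi^{\mathrm{VEM}}$ of \cite{RRV19}.

\section{Theoretical results}\label{sec:theory}

\subsection{Assumptions and notation}

\begin{assumption}[Regularity]\label{reg}
For each class $c$, the map $(t,\theta',\theta)\mapsto\q_c(t;\theta',\theta)$ is continuous on $[0,1]\times\Theta^2$.
\end{assumption}

\begin{assumption}[Complexity]\label{comp}
Each region $R_c(\theta,t)$ is a union of at most $K$ intervals, for a fixed integer $K\geq1$.
\end{assumption}

The first is part (i) of Assumption~5.1 in \cite{RRV19}; we do not use part (ii). The second is Assumption~5.2 there, except that our intervals need not be open.

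\paragraph{Range of levels}
We abbreviate
\[
F_\delta(t)=F_{\delta,\theta_0}(\theta_0,t),\qquad F=F_0+F_1,\qquad \Q=\Q_{\theta_0},\qquad T=T_{\theta_0}.
\]
The critical level is $\alpha_*=\lim_{t\downarrow t_1}\Q(t)$, where $t_1=\inf\{t:F(t)>0\}$. As in \cite[Section~5.1]{RRV19}, we fix an interval $\cK=[a,b]\subset(\alpha_*,\pizero)$ with $a<\alpha<b$, and we set $\kappa=F(T(a))$. By Lemma~\ref{thr}, $\alpha_*$ is well defined and $\kappa>0$.

\paragraph{Estimation and clustering error}
For $\eps>0$, let $B_\eps=\{\theta\in\Theta:\|\theta-\theta_0\|_\infty\leq\eps\}$ and
\[
P_\eps=\P\Big(\min_\sigma\big\{\|\wh\theta^\sigma-\theta_0\|_\infty\vee\|\wh Z-Z^\sigma\|_\infty\big\}>\eps\Big).
\]

\paragraph{Moduli of continuity}
The statements of \cite{RRV19} involve three non-decreasing functions, the first being denoted $\W_{\theta_0,\q}$ there:
\begin{align*}
\W(u)&=\sup\{|\q_c(t;\theta',\theta)-\q_c(t;\theta_0,\theta_0)|:\ c\in\cC_0\cup\cC_1,\ t\in T(\cK),\ \theta,\theta'\in B_u\},\\
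\W_{\alpha,T}(u)&=\sup\{|T(y)-T(\alpha)|:\ y\in\cK,\ |y-\alpha|\leq u\},\\
\W_{T,\q_1}(u)&=\sup\{|\q_c(t;\theta_0,\theta_0)-\q_c(T(\alpha);\theta_0,\theta_0)|:\ c\in\cC_1,\ t\in T(\cK),\ |t-T(\alpha)|\leq u\}.
\end{align*}
The effects of estimation and of sampling will be measured respectively by
\[
\eta=\eta(\eps)=\frac{\W(\eps)+3Q^2\eps}{\kappa}
\qquad\text{and}\qquad
\rho=\frac{Q}{\sqrt n}+\frac{2KQ}{\sqrt m}.
\]
Assumption~\ref{reg} and the compactness of $[0,1]$ give $\eta(\eps)\to0$ as $\eps\to0$. We can therefore fix $e\in(0,1)$, depending neither on $n$ nor on the estimators, such that
\begin{equation}\label{small}
a<\alpha-\eta(\eps)\quad\text{and}\quad\alpha+\eta(\eps)<b\qquad\text{for all }\eps\in(0,e).
\end{equation}

\subsection{Results}

We begin with the bounds that the argument produces directly.

\begin{theorem}\label{main}
Under Assumptions~\ref{reg} and~\ref{comp}, for all $n\geq2$ and $\eps\in(0,e)$,
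\begin{align*}
\FDR(\wh\varphi)&\leq\alpha+2\eta+2\rho/\kappa+P_\eps,\\
\pione\TDR(\wh\varphi)&\geq\pione\TDR(\varphi^*_{\alpha-\eta})-\W(\eps)-\rho-\pione P_\eps.
\end{align*}
\end{theorem}

These bounds contain the main result of \cite{RRV19}, which we now state. Here $\pi_{\min}$, $w_{\min}$ and $w_{\max}$ are the extreme entries of the true $\pi$ and $w$.

\begin{theorem}[Theorems~5.4 and~5.5 of \cite{RRV19}]\label{source}
Under Assumptions~\ref{reg} and~\ref{comp}, for all $n\geq2$, $\eps\in(0,e)$ and $x>0$,
\begin{align*}
\FDR(\wh\varphi)\leq{}&\alpha+x+16\eta+P_\eps\\
&+2Q^2\exp\Big(-\frac{\lfloor n/2\rfloor\kappa^2x^2}{18Q^4}\Big)
+6KQ^2\exp\Big(-\frac{m\pi_{\min}^2(1-w_{\max})\kappa^2x^2}{36K^2}\Big),\\[1ex]
\pione\TDR(\wh\varphi)\geq{}&\pione\TDR(\varphi^*_\alpha)-x-\pione P_\eps-2\W(\eps)-6Q^2\eps-\W_{T,\q_1}\circ\W_{\alpha,T}(8\eta)\\
&-2Q^2\exp\Big(-\frac{2\lfloor n/2\rfloor x^2}{9Q^4}\Big)
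-6KQ^2\exp\Big(-\frac{m\pi_{\min}^2w_{\min}x^2}{9K^2}\Big).
\end{align*}
\end{theorem}

Thus the universal constants of the original FDR bound can be taken to be $(c_1,c_1',c_2,c_2')=(2,1/18,6,1/36)$, and the upper restrictions placed there on $x$ can be dropped.

\subsection{Rates and application to the Gaussian case}

Theorem~\ref{main} compares $\wh\varphi$ with an oracle of slightly smaller level. The power of the oracle is Lipschitz in its level on $\cK$, so no smoothness of $T$ is required to obtain a rate.

\begin{corollary}\label{rate}
In the setting of Theorem~\ref{main}, the number $\gamma=\kappa\,(T(a)-a)$ is positive and
\[
\pione\big(\TDR(\varphi^*_\alpha)-\TDR(\wh\varphi)\big)\leq\eta/\gamma+\W(\eps)+\rho+\pione P_\eps.
\]
If moreover $\W(u)=O(u)$ as $u\to0$, there is a constant $C$ such that, for all $n\geq2$ and $\eps>0$,
\[
\big(\FDR(\wh\varphi)-\alpha\big)\vee\big(\TDR(\varphi^*_\alpha)-\TDR(\wh\varphi)\big)\leq C(\eps+n^{-1/2})+P_\eps.
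\]
\end{corollary}

For the Gaussian models and levels of \cite[Corollary~5.8(ii)]{RRV19}, the two assumptions (with $K=2$) and the condition $\W(u)=O(u)$ are verified in Section~9.3 of that paper. Corollary~5.8 there requires $\eps\geq\sqrt{(\log n)/n}$, and its power bound excludes a Lebesgue-null set of levels. Corollary~\ref{rate} gives the same conclusions for $\eps\geq n^{-1/2}$, without that exceptional set.

\section{Discussion}\label{sec:discussion}

The simplification has two sources. First, \eqref{key} holds for every outcome. There is no need to show that the procedure makes many discoveries, and so the concentration of the FDP process \cite[Lemma~9.4]{RRV19} disappears. The same identity also controls the fitted marginal FDR, for which \cite[Lemma~9.3]{RRV19} uses a second ratio estimate.

Second, the FDR and the TDR are expectations, and the errors now enter linearly, so their means can simply be added. The three exponential inequalities and the nested events of \cite[Lemmas~9.5--9.7]{RRV19} are no longer needed. In particular, no class has to be shown to be large: a class containing $N$ pairs contributes an error of order $K\sqrt N/m$, which is harmless when $N$ is small. This is why $\pi_{\min}$, $w_{\min}$ and $w_{\max}$ are absent from $\rho$.

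Our argument does not give exponential tails for the FDP, which the original proof obtains on the way but which are not part of its theorems. As in \cite{RRV19}, bounding $P_\eps$ for a particular estimator remains a separate problem.

\section{Proofs}\label{sec:proofs}

Let $J=[T(a),T(b)]$, so that $F\geq\kappa$ on $J$. The empirical counterpart of $F_{\delta,\theta_0}(\theta,t)$ is
\[
\wh F_\delta(\theta,t)=m^{-1}\sum_{(i,j)\in\cA}\ind{A_{i,j}=\delta,\ \ell_{i,j}(\theta)\leq t}.
\]

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\W=\W(\eps)$. For $\theta,\theta'\in B_\eps$ and $t\in J$, Lemma~\ref{hull} gives
\begin{equation}\label{bias}
|F_{\delta,\theta'}(\theta,t)-F_\delta(t)|
\leq\sum_{c\in\cC_\delta}\big(p_c(\theta')\,\W+|p_c(\theta')-p_c|\big)
\leq\W+3Q^2\|\theta'-\theta_0\|_\infty,
\end{equation}
because $p_c$ is a product of three factors in $[0,1]$. Fix $\theta\in B_\eps$ and let $\tau=T_\theta(\alpha)$. We apply \eqref{key} twice, both times with $v_\delta=F_\delta(t)$.

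\smallskip
\emph{The fitted model.} Take $u_\delta=F_{\delta,\theta}(\theta,t)$. By \eqref{bias} with $\theta'=\theta$, we get $|\Q_\theta-\Q|\leq\eta$ on $J$. Since $\Q(T(y))=y$ on $\cK$ by Lemma~\ref{thr}(iii), condition \eqref{small} yields
\[
\Q_\theta(T(\alpha-\eta))\leq\alpha<b-\eta\leq\Q_\theta(T(b)).
\]
By Lemma~\ref{thr}(ii), this means that $T(\alpha-\eta)\leq\tau<T(b)$. In particular $\tau\in J$, and so $\Q(\tau)\leq\Q_\theta(\tau)+\eta\leq\alpha+\eta$.

\smallskip
\emph{The data.} Take $t=\tau$ and $u_\delta=\wh F_\delta(\theta,\tau)$. Let $D_0,D_1$ be the variables of Lemma~\ref{dev}. By \eqref{bias} with $\theta'=\theta_0$, we have $u_0-F_0(\tau)\leq\W+D_0$ and $F_1(\tau)-u_1\leq\W+D_1$. Hence, by \eqref{key} and the monotonicity of $F_1$,
\begin{equation}\label{path}
\frac{u_0}{u_0+u_1}\leq\alpha+\eta+\frac{\W+D_0+D_1}{\kappa},
\qquad
u_1\geq F_1(T(\alpha-\eta))-\W-D_1.
\end{equation}
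These inequalities hold for every outcome and every $\theta\in B_\eps$.

\smallskip
\emph{Expectations.} Since $\eps<1$, on an event of probability $1-P_\eps$ there is a permutation $\sigma$ with $\wh Z=Z^\sigma$ and $\theta:=\wh\theta^\sigma\in B_\eps$. On this event, $\bell(X_{i,j},\wh Z_i,\wh Z_j,\wh\theta)=\ell_{i,j}(\theta)$ and $\Q_{\wh\theta}=\Q_\theta$. Therefore $\wh\varphi_{i,j}=\ind{\ell_{i,j}(\theta)\leq\tau}$, and $\wh\varphi$ makes $mu_0$ false and $mu_1$ true discoveries, to which \eqref{path} applies. Outside this event, we bound the FDP above by $1$ and the number of true discoveries below by $0$. As $D_\delta\geq0$ and $\E D_\delta\leq\rho$, we obtain
\begin{align*}
\FDR(\wh\varphi)&\leq\alpha+\eta+(\W+2\rho)/\kappa+P_\eps,\\
\pione\TDR(\wh\varphi)&\geq(1-P_\eps)\,F_1(T(\alpha-\eta))-\W-\rho.
\end{align*}
The theorem follows from $\W/\kappa\leq\eta$ and $F_1(T(y))=\pione\TDR(\varphi^*_y)\leq\pione$.
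\end{proof}

\begin{proof}[Proof of Theorem~\ref{source}]
Let
\[
h(z)=2\exp\Big(-\frac{nz^2}{9Q^2}\Big)+6\exp\Big(-\frac{mz^2}{9K^2Q^2}\Big).
\]
If $0<z\leq\rho$, then $z\leq2Q/\sqrt n$ or $z\leq4KQ/\sqrt m$. In both cases $h(z)>1$, because $4/9<\log2$ and $16/9<\log6$.

Since $2\lfloor n/2\rfloor\leq n$ and $\pi_{\min}\leq1/Q$, the two exponential terms add up to at least $h(\kappa x/2)$ in the FDR bound, and to at least $h(x)$ in the TDR bound. The FDR bound is thus trivial if $x\leq2\rho/\kappa$, and follows from Theorem~\ref{main} otherwise. Likewise, the TDR bound is trivial if $x\leq\rho$. Otherwise it follows from Theorem~\ref{main}, because $\alpha-\eta\in\cK$ and the definition of the moduli give
\[
F_1(T(\alpha))-F_1(T(\alpha-\eta))\leq\W_{T,\q_1}\circ\W_{\alpha,T}(\eta)\leq\W_{T,\q_1}\circ\W_{\alpha,T}(8\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate}]
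Let $L=\ell_{1,2}(\theta_0)$, whose distribution function is $F$. By \eqref{mean} and Lemma~\ref{thr}(iii), for $y\in\cK$ we have $\E[L\ind{L\leq T(y)}]=yF(T(y))$ and $T(y)\geq y>0$. In particular $\gamma=\E(T(a)-L)_+$, which is positive because $\P(L<T(a))=\kappa$ by continuity of $F$. Put $\beta=\alpha-\eta$, $s=T(\beta)$ and $t=T(\alpha)$. Then
\begin{gather*}
s-\beta\geq(s-\beta)F(s)=\E(s-L)_+\geq\gamma,\\
(s-\beta)(F(t)-F(s))\leq\E[(L-\beta)\ind{s<L\leq t}]=\eta F(t)\leq\eta.
\end{gather*}
Hence $F_1(t)-F_1(s)\leq F(t)-F(s)\leq\eta/\gamma$, and Theorem~\ref{main} gives the first claim. For $\eps<e$, the second follows from $\eta=O(\eps)$ and $\rho=O(n^{-1/2})$. For $\eps\geq e$, it is trivial once $C\geq1/e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSS17}
Agapiou, S., Papaspiliopoulos, O., Sanz-Alonso, D. and Stuart, A.~M. (2017). Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.} 32, 405--431.

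\bibitem{BH95}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. Ser. B} 57, 289--300.

\bibitem{CSW19}
Cai, T.~T., Sun, W. and Wang, W. (2019). Covariate-assisted ranking and screening for large-scale two-sample inference. \emph{J. Roy. Statist. Soc. Ser. B} 81, 187--234.

\bibitem{GW04}
Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32, 1035--1061.

\bibitem{GK51}
Gnedenko, B.~V. and Korolyuk, V.~S. (1951). On the maximum discrepancy between two empirical distributions. \emph{Dokl. Akad. Nauk SSSR} 80, 525--528.

\bibitem{HLL83}
Holland, P.~W., Laskey, K.~B. and Leinhardt, S. (1983). Stochastic blockmodels: first steps. \emph{Social Networks} 5, 109--137.

\bibitem{MRRS22}
Marandon, A., Rebafka, T., Roquain, E. and Sokolovska, N. (2022). False membership rate control in mixture models. arXiv:2203.02597.

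\bibitem{Mas90}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.

\bibitem{RRV19}
Rebafka, T., Roquain, E. and Villers, F. (2019). Graph inference with clustering and false discovery rate control. arXiv:1907.10176.

\bibitem{RRV22}
Rebafka, T., Roquain, E. and Villers, F. (2022). Powerful multiple testing of paired null hypotheses using a latent graph model. \emph{Electron. J. Stat.} 16, 2796--2858.

\bibitem{Sto03}
Storey, J.~D. (2003). The positive false discovery rate: a Bayesian interpretation and the $q$-value. \emph{Ann. Statist.} 31, 2013--2035.

\bibitem{SC07}
Sun, W. and Cai, T.~T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102, 901--912.

\bibitem{VC71}
Vapnik, V.~N. and Chervonenkis, A.~Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 264--280.

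\end{thebibliography}

\section{Supplementary material}\label{sec:supp}

\subsection{Main lemmas for Section~\ref{sec:theory}}

The first lemma collects standard properties of the marginal FDR; compare \cite{SC07} and \cite[Lemma~9.1]{RRV19}.

\begin{lemma}\label{thr}
Under Assumption~\ref{reg}, for every $\theta\in\Theta$:
\begin{itemize}
\item[(i)] if $s<t$, then $\Q_\theta(s)\leq\Q_\theta(t)$, with equality only if $\P_\theta(s<\ell_{1,2}(\theta)\leq t)=0$;
\item[(ii)] $\{t\in[0,1]:\Q_\theta(t)\leq y\}=[0,T_\theta(y)]$ for $y\in[0,1]$;
\item[(iii)] $F(T(y))>0$ and $\Q(T(y))=y$ for $y\in(\alpha_*,\pizero)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=\ell_{1,2}(\theta)$. Conditioning on $(X,Z)$ gives
\begin{equation}\label{mean}
\Q_\theta(t)=\E_\theta[L\ind{L\leq t}]\,/\,\P_\theta(L\leq t).
\end{equation}
If $\P_\theta(s<L\leq t)=0$, then $\Q_\theta(t)=\Q_\theta(s)$. Otherwise $\Q_\theta(t)$ is an average of $\Q_\theta(s)\leq s$ and $\E_\theta[L\mid s<L\leq t]>s$, with positive weight on the latter. This proves (i). The set in (ii) contains $0$ and is an interval by (i). It is closed, being defined by the inequality $(1-y)F_{0,\theta}(\theta,t)\leq yF_{1,\theta}(\theta,t)$. Finally, $\alpha_*<y<\pizero=\Q(1)$ implies $t_1<T(y)<1$. So $F(T(y))>0$ and $\Q$ is continuous at $T(y)$, and (iii) follows from (ii).
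\end{proof}

\begin{lemma}[First moment of the deviations]\label{dev}
Under Assumption~\ref{comp}, there are random variables $D_0,D_1\geq0$, each of mean at most $\rho$, such that for all $\theta\in\Theta$ and $t\in[0,1]$,
\[
\wh F_0(\theta,t)-F_{0,\theta_0}(\theta,t)\leq D_0,
\qquad
F_{1,\theta_0}(\theta,t)-\wh F_1(\theta,t)\leq D_1.
\]
\end{lemma}

\begin{proof}
Let $N_c(I)$ count the pairs of class $c$ with $X_{i,j}\in I$, and let $N_c=N_c(\R)$. Put $U_c=\sup_I|N_c(I)-N_cG_c(I)|$, where $I$ ranges over intervals. With $R_c=R_c(\theta,t)$,
\[
\wh F_\delta(\theta,t)-F_{\delta,\theta_0}(\theta,t)
=\sum_{c\in\cC_\delta}\Big[\Big(\frac{N_c}{m}-p_c\Big)G_c(R_c)+\frac{N_c(R_c)-N_cG_c(R_c)}{m}\Big].
\]
Since $R_c$ is a disjoint union of at most $K$ intervals, the two inequalities hold with
\[
D_0=\sum_{c\in\cC_0}\Big[\Big(\frac{N_c}{m}-p_c\Big)_++\frac{KU_c}{m}\Big],
\qquad
D_1=\sum_{c\in\cC_1}\Big[\Big(p_c-\frac{N_c}{m}\Big)_++\frac{KU_c}{m}\Big].
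\]
The count $N_c$ is a sum of $m$ indicators of mean $p_c$. Any two of them have covariance at most $p_c$, and they are independent if their pairs are disjoint. Each pair meets $2n-3$ pairs, itself included, so $\mathrm{Var}(N_c/m)\leq(2n-3)p_c/m\leq4p_c/n$. The positive and negative parts of the centered variable $N_c/m-p_c$ therefore both have mean $\frac12\E|N_c/m-p_c|\leq\sqrt{p_c/n}$.

Given $(A,Z)$, the observations of class $c$ are i.i.d.\ with law $G_c$, so $\E[U_c\mid A,Z]\leq2\sqrt{N_c}$ by Lemma~\ref{walk}. Thus $\E U_c\leq2\sqrt{mp_c}$, and the Cauchy--Schwarz inequality over the $Q^2$ classes gives
\[
\E D_\delta\leq\Big(\frac1{\sqrt n}+\frac{2K}{\sqrt m}\Big)\sum_{c\in\cC_\delta}\sqrt{p_c}\leq\rho.\qedhere
\]
\end{proof}

\subsection{Auxiliary results}

The next bound is classical. Its elementary proof, by the method of \cite{GK51}, makes the DKW inequality unnecessary.

\begin{lemma}\label{walk}
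If $Y_1,\dots,Y_N$ are i.i.d.\ with an atomless law $G$ on $\R$, then
\[
\E\sup_{I\text{ interval}}\Big|\sum_{i=1}^N\ind{Y_i\in I}-NG(I)\Big|\leq2\sqrt N.
\]
\end{lemma}

\begin{proof}
Let $S(s)=\sum_i\ind{Y_i\leq s}-NG((-\infty,s])$. The supremum is at most $\sup S+\sup(-S)$. We show that $\E\sup S\leq\sqrt N$; the argument for $-S$ is the same. If $Y'$ is an independent copy of the sample, Jensen's inequality gives $\E\sup S\leq\E M$, where
\[
M=\sup_s\sum_{i=1}^N\big(\ind{Y_i\leq s}-\ind{Y_i'\leq s}\big).
\]
Reading the $2N$ points from left to right shows that $M$ is the maximum of a uniformly chosen path with $N$ steps $+1$ and $N$ steps $-1$. Reflection after the first visit to $k\geq1$ gives $\P(M\geq k)=\binom{2N}{N+k}/\binom{2N}{N}$. Since
\[
2k\binom{2N}{N+k}=(N+k)\binom{2N}{N+k}-(N+k+1)\binom{2N}{N+k+1},
\]
the sum $\E[M(M+1)]=\sum_{k\geq1}2k\,\P(M\geq k)$ telescopes to $N$. Hence $\E M\leq\sqrt N$.
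\end{proof}

The last lemma is just the definition of $\W$ when $T$ is continuous on $\cK$. Its only role is to cover possible jumps of $T$.

\begin{lemma}\label{hull}
Under Assumption~\ref{reg}, $|\q_c(t;\theta',\theta)-\q_c(t;\theta_0,\theta_0)|\leq\W(\eps)$ for every class $c$, all $\theta,\theta'\in B_\eps$ and all $t\in J=[T(a),T(b)]$.
\end{lemma}

\begin{proof}
By continuity, the bound holds on the closure of $T(\cK)$. Any other $t\in J$ lies in an interval $(s,s')$ that misses $T(\cK)$ and has both ends in that closure. By Lemma~\ref{thr}(iii), a level $y$ with $\Q(s)<y<\Q(s')$ would satisfy $y\in\cK$ and $T(y)\in(s,s')$. So $\Q(s)=\Q(s')$, and $F(s)=F(s')$ by Lemma~\ref{thr}(i). As $p_c>0$, the function $\q_c(\cdot\,;\theta_0,\theta_0)$ is then constant on $[s,s']$. Since $\q_c(\cdot\,;\theta',\theta)$ is non-decreasing, the bound at $s$ and $s'$ implies the bound at $t$.
\end{proof}

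\begin{remark}
Such jumps do occur. Take $Q=2$, the null law $\mathcal N(0,1)$ and alternatives $\mathcal N(0,\sigma_{q,l}^2)$, with $(w_{q,l},\sigma_{q,l})$ equal to $(1/2,2)$, $(1/2,3)$ and $(1/10,1/2)$ on the three blocks. The $\ell$-values range over $(0,2/3]$, $(0,3/4]$ and $[9/11,1)$ respectively, so $\Q$ is constant on $[3/4,9/11]$. The strict monotonicity asserted in \cite[Lemma~9.1]{RRV19} fails in this example, but Theorem~\ref{source} remains valid by the proof above.
\end{remark}

\end{document}
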